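\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title[Extension of Hamiltonian stationary Lagrangians]{Extension of Hamiltonian stationary Lagrangian submanifolds across singular sets of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the closed sets that are removable for Hamiltonian stationary Lagrangian submanifolds of $\C^n$ with finite volume and mean curvature in $L^p$, $2\le p\le\infty$. The critical dimension is $n-p/(p-1)$, and no condition on volume growth, multiplicity or the shape of the set is needed. Across sets of codimension two, finiteness of the volume is a conclusion. We also prove that the first variation of any Lagrangian submanifold with finite volume and integrable mean curvature extends across every closed set whose $(n-1)$-dimensional projections are null.
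\end{abstract}
\maketitle

\section{Introduction}

A limit of critical points of the volume is usually smooth only outside a closed set, and one must then decide whether it is critical across that set. For complex varieties of real dimension $n$, Shiffman \cite{Sh} proved that closed sets of vanishing $(n-1)$-dimensional Hausdorff measure are removable. The same holds for minimal graphs of codimension one \cite{DS,Si77} and for Lipschitz minimal graphs of any codimension \cite{Dim}. Harvey and Lawson \cite{HL75} studied the question for general minimal varieties. The main difficulty is that the standard cut-off argument needs a bound on the volume in small balls, while the monotonicity formula that would provide it is available only after the extension has been made.

A Lagrangian submanifold $L$ of $\C^n$ carries a phase $\theta$, defined modulo $\pi$, and its mean curvature vector is $H=J\nabla\theta$ \cite{HL82}. It is Hamiltonian stationary if its volume is critical for the variations $JDf$, where $f$ is a compactly supported function \cite{Oh,SW}. Equivalently,
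\begin{equation}\label{hs}
\Delta\theta=0\quad\text{on }L.
\end{equation}
In their compactification of the space of these submanifolds, Chen and Warren \cite[Theorem 4.1]{CW} proved that $L$ extends across a finite union of compact sets of finite $k$-dimensional measure, $k\le n-2$. They assume that $L$ has finite volume and bounded multiplicity, that $H\in L^n$, that the sets are noncollapsed, and that the volume of $L$ in balls centered on them is $O(r^{k+n/(n-1)})$ along a sequence of radii. The graphical case was treated earlier in \cite{CWreg}, and \cite{BOS,Ding} contain recent work on weak solutions.

Here we find the optimal dimension of a removable set and dispense with the auxiliary hypotheses. Throughout, $n\ge2$, $\Omega\subset\C^n$ is open, $N$ is closed in $\Omega$, and $p'=p/(p-1)$. Local conditions refer to compact subsets of $\Omega$, including those that meet $N$.

\begin{theorem}\label{main}
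Let $L$ be a properly immersed Hamiltonian stationary Lagrangian submanifold of $\Omega\setminus N$ with $H\in L^p_{loc}$, where $2\le p\le\infty$. Assume one of the following.
\begin{enumerate}
\item[(i)] $N$ has $\sigma$-finite $\Hm^{n-2}$ measure, or more generally is polar.
\item[(ii)] $p<\infty$, $L$ has locally finite volume, and $N$ has $\sigma$-finite $\Hm^{n-p'}$ measure.
\item[(iii)] $p=\infty$, $L$ has locally finite volume, and $\Hm^{n-1}(N)=0$.
\end{enumerate}
Then $L$ defines an integral varifold in $\Omega$ with locally finite mass and generalized mean curvature $H$, and
\begin{equation}\label{weak}
\int_L\langle JDf,H\rangle\,d\mu=0\qquad\text{for all }f\in C_0^\infty(\Omega).
\end{equation}
The dimensions in \textup{(ii)} and \textup{(iii)} cannot be increased.
\end{theorem}

Polar sets are defined in Section 4.2. In the case $p=n$ considered in \cite{CW}, part (i) removes every hypothesis on volume, multiplicity and noncollapsing. Part (ii) raises the dimension from $n-2$ to $n-1-\frac1{n-1}$.

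Above dimension $n-2$, the proof rests on a property of all Lagrangian submanifolds, stationary or not. We say that $N$ has \emph{null projections} if, for each compact $K\subset N$, the covectors $\pi^*(dy^1\wedge\dots\wedge dy^{n-1})$ span $\Lambda^{n-1}(\R^{2n})^*$ as $\pi$ ranges over the linear maps $\R^{2n}\to\R^{n-1}$ for which $\pi(K)$ has measure zero.

\begin{theorem}\label{first}
Let $L$ be a properly immersed Lagrangian submanifold of $\Omega\setminus N$ with locally finite volume and $H\in L^1_{loc}$. If $N$ has null projections, then
\begin{equation}\label{fv}
\int_L\dv_LX\,d\mu=-\int_L\langle H,X\rangle\,d\mu
\end{equation}
for every smooth vector field $X$ with compact support in $\Omega$.
\end{theorem}

Theorem \ref{first} uses no volume bound in small balls, so the monotonicity formula becomes available afterwards. The idea is to weight $L$ by $e^{-i\theta}$. The resulting complex current is calibrated by $dz^1\wedge\dots\wedge dz^n$, its boundary is controlled by $H$ alone, and that boundary determines the first variation. This is the calibration of Harvey and Lawson \cite{HL82} with a variable phase. The boundary is then identified by the projection argument behind Federer's support theorem for flat chains \cite[4.1.20]{Fe}. When $\theta$ is constant, Theorem \ref{first} is a consequence of that theorem.

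Some examples show the role of the hypotheses.

\begin{enumerate}
\item Let $\gamma\subset\C$ be the union of two rays from $0$ that do not form a line, and let $L=\gamma\times\R^{n-1}$. Then $H=0$ outside $N=\{0\}\times\R^{n-1}$, but the first variation is a nonzero measure on $N$. So $\Hm^{n-1}(N)=0$ cannot be relaxed to local finiteness in either theorem.

\item Sets with $\Hm^{n-1}(N)=0$ have null projections. By the Besicovitch--Federer theorem \cite[3.3.13]{Fe}, so do purely unrectifiable sets of $\sigma$-finite $\Hm^{n-1}$ measure. So does the $2n$-fold product of a compact null subset of $\R$, and such a product can have Hausdorff dimension $2n$.

\item For $a\ne0$, the surface $(t,s)\mapsto e^{(1+ia)t}(\cos s,\sin s)$ in $\C^2\setminus\{0\}$ has metric $e^{2t}((1+a^2)dt^2+ds^2)$ and phase $2at+\text{const}$. It satisfies \eqref{hs}, and $H\in L^p_{loc}$ for every $p<2$. Since $\nabla\theta$ has nonzero flux around the origin, \eqref{weak} fails. Taking the product with $\R^{n-2}$, we see that (i) is false for $p<2$.
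\end{enumerate}

We do not determine whether the finite volume hypothesis in (ii) and (iii) can be dropped when $\dim N>n-2$. Nor do we claim that the extension is smooth, since special Lagrangian cones show that it need not be.

The paper is arranged as follows. Section 2 introduces the weighted current and computes its boundary outside $N$. Section 3 proves Theorem \ref{first}. Section 4 constructs cut-off functions, from the monotonicity formula when $p>2$ and from Riesz potentials when $N$ is polar. Section 5 proves Theorem \ref{main} and constructs the non-removable sets.

\section{The phase current of a Lagrangian immersion}

Let $L$ be given by a smooth proper Lagrangian immersion $\iota:M^n\to\Omega\setminus N$. The manifold $M$ has no boundary, and need not be connected or orientable. Integrals over $L$ are integrals over $M$ with respect to the induced volume $\mu$. For $E\subset\Omega$ we write $\mu(E)$ for the volume of $\iota^{-1}(E)$, so that $\mu(N)=0$. The symbols $D$ and $\nabla$ denote the ambient and the tangential derivative.

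Put $\Upsilon=dz^1\wedge\dots\wedge dz^n$. If $e_1,\dots,e_n$ is a local orthonormal tangent frame, then
\[
\Upsilon(e_1,\dots,e_n)=e^{i\theta}.
\]
Reversing the orientation adds $\pi$ to $\theta$. Hence $d\theta$ is globally defined, and so is the integral of $e^{-i\theta}\alpha$ for an $n$-form $\alpha$ on $M$. Since $H=J\nabla\theta$,
\begin{equation}\label{ham}
|H|=|\nabla\theta|,\qquad \langle JDf,H\rangle=\langle\nabla f,\nabla\theta\rangle.
\end{equation}
We take \eqref{hs} as the definition of Hamiltonian stationarity in $\Omega\setminus N$. For its equivalence with the variational definition in the immersed case, see \cite[Proposition 2.5]{CW}.

\begin{definition}
For a complex $n$-form $\alpha$ and a complex $(n-1)$-form $\beta$ on $\Omega$, set
\[
Z(\alpha)=\int_Me^{-i\theta}\,\iota^*\alpha,\qquad
Y(\beta)=i\int_Me^{-i\theta}\,d\theta\wedge\iota^*\beta .
\]
We call $Z$ the phase current of $L$.
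\end{definition}

These integrals converge absolutely for smooth forms with compact support in $\Omega\setminus N$. If $L$ has locally finite volume and $H\in L^1_{loc}$, they also converge for smooth forms with compact support in $\Omega$.

\begin{lemma}\label{current}
\begin{enumerate}
\item If $\beta$ has compact support in $\Omega\setminus N$, then $Z(d\beta)=Y(\beta)$.
\item Suppose that $L$ has locally finite volume and $H\in L^1_{loc}$. Let $X$ be a smooth real vector field with compact support in $\Omega$, and let $\beta=X\lrcorner\,\Upsilon$. Then
\[
\operatorname{Re}Z(d\beta)=\int_L\dv_LX\,d\mu,\qquad
\operatorname{Re}Y(\beta)=-\int_L\langle H,X\rangle\,d\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By properness, $\iota^*\beta$ has compact support in (1). We have
\[
d(e^{-i\theta}\iota^*\beta)=e^{-i\theta}\iota^*d\beta-ie^{-i\theta}d\theta\wedge\iota^*\beta .
\]
So (1) follows from Stokes' theorem and a partition of unity by oriented charts.

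For (2), note that $e_1,\dots,e_n$ is a unitary basis of $\C^n$ because $L$ is Lagrangian. Complex linearity of $\Upsilon$ gives, for any vector $V$,
\begin{equation}\label{slot}
\Upsilon(e_1,\dots,e_{j-1},V,e_{j+1},\dots,e_n)
=e^{i\theta}\bigl(\langle V,e_j\rangle+i\langle V,Je_j\rangle\bigr).
\end{equation}
The form $d\beta$ is the Lie derivative of $\Upsilon$ along $X$. Taking $V=D_{e_j}X$ in \eqref{slot} and summing over $j$, we obtain
\[
e^{-i\theta}d\beta(e_1,\dots,e_n)=\dv_LX+i\sum_j\langle D_{e_j}X,Je_j\rangle .
\]
Taking $V=X$, multiplying by $d\theta(e_j)$ and summing, we obtain
\[
ie^{-i\theta}(d\theta\wedge\iota^*\beta)(e_1,\dots,e_n)
=i\langle X,\nabla\theta\rangle-\langle X,J\nabla\theta\rangle .
\]
Now take real parts and integrate.
\end{proof}

\section{Extension of the first variation across a small set}

The cut-off functions of this section depend only on a projection to $\R^{n-1}$. Their derivatives drop out of the computation, and this is why no estimate of the volume in small balls is required.

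\begin{proof}[Proof of Theorem \ref{first}]
By Lemma \ref{current}(2), it is enough to show that
\begin{equation}\label{bdry}
Z(d\beta)=Y(\beta)
\end{equation}
for every smooth $(n-1)$-form $\beta$ with compact support in $\Omega$.

\medskip
\textbf{Step 1.} \emph{Reduction to one projection.}

Let $K=N\cap\spt\beta$ and $dy=dy^1\wedge\dots\wedge dy^{n-1}$. By hypothesis, $\Lambda^{n-1}(\R^{2n})^*$ has a basis of covectors $\pi^*dy$ with $\pi(K)$ null. The coefficients of $\beta$ in this basis are supported in $\spt\beta$. By linearity we may therefore assume that
\[
\beta=g\,\pi^*dy,\qquad g\in C_0^\infty(\Omega;\C),
\]
and that the compact set $E=\pi(N\cap\spt g)$ has measure zero.

\medskip
\textbf{Step 2.} \emph{Cutting off in the projection.}

Choose $\phi_j\in C_0^\infty(\R^{n-1})$ such that $0\le\phi_j\le1$, $\phi_j=1$ near $E$, and $\phi_j\to1_E$ pointwise. The form $(1-\phi_j\circ\pi)\beta$ has compact support in $\Omega\setminus N$, so it satisfies \eqref{bdry} by Lemma \ref{current}(1). Since $d\phi_j\wedge dy=0$ on $\R^{n-1}$,
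\[
d\bigl((\phi_j\circ\pi)\beta\bigr)=(\phi_j\circ\pi)\,d\beta .
\]
Writing $F=\pi\circ\iota$ and regarding $g$ as a function on $M$, we get
\[
Z(d\beta)-Y(\beta)=\int_M(\phi_j\circ F)\,e^{-i\theta}\,(dg-ig\,d\theta)\wedge F^*dy .
\]
The integrand is supported in $\iota^{-1}(\spt g)$ and bounded by $C(1+|H|)$, with $C$ independent of $j$. By dominated convergence,
\begin{equation}\label{limit}
Z(d\beta)-Y(\beta)=\int_{F^{-1}(E)}e^{-i\theta}\,(dg-ig\,d\theta)\wedge F^*dy .
\end{equation}

\medskip
\textbf{Step 3.} \emph{The limit vanishes.}

The coarea formula for $F:M\to\R^{n-1}$ gives
\[
\int_{F^{-1}(E)}|F^*dy|\,d\mu=\int_E\Hm^1\bigl(F^{-1}(y)\bigr)\,dy=0,
\]
because $E$ is null. Thus $F^*dy=0$ almost everywhere on $F^{-1}(E)$, and the right side of \eqref{limit} is zero.
\end{proof}

\section{Volume estimates and cut-off functions}

The Lagrangian condition plays no part in this section.

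\subsection{Cut-off functions via the monotonicity formula}

Suppose that $L$ has locally finite volume, that $H\in L^1_{loc}$, and that \eqref{fv} holds in $\Omega$. Fix $x\in\Omega$ and put $\Theta(t)=t^{-n}\mu(B_t(x))$. The monotonicity formula \cite[17.3]{Si} gives
\begin{equation}\label{mono}
\Theta(s)\le\Theta(\rho)+\int_s^\rho t^{-n}\int_{B_t(x)}|H|\,d\mu\,dt
\end{equation}
whenever $0<s<\rho$ and $\overline{B_\rho(x)}\subset\Omega$.

For $p\le n$ this does not give a bound on $\Theta$ at every point. However, where $\Theta$ is unbounded, $|H|^p$ is so concentrated that its integral pays for the cut-off.

\begin{proposition}\label{cut}
Let $2<p\le\infty$. Suppose that $L$ has locally finite volume, that $H\in L^p_{loc}$, and that \eqref{fv} holds in $\Omega$. Let $K\subset N$ be compact, with $\sigma$-finite $\Hm^{n-p'}$ measure if $p<\infty$ and with $\Hm^{n-1}(K)=0$ if $p=\infty$. Then for every small $\varepsilon>0$ there is a Lipschitz function $\chi:\Omega\to[0,1]$ that equals $1$ near $K$, vanishes outside the $\varepsilon$-neighborhood of $K$, and satisfies
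\[
\int_L|H||\nabla\chi|\,d\mu\le\varepsilon .
\]
\end{proposition}

\begin{proof}
Call $E\subset K$ \emph{negligible} if, for every small $\varepsilon>0$, it can be covered by countably many open balls $B_{r_i}(x_i)$ with $x_i\in K$, $r_i<\varepsilon/2$, and
\begin{equation}\label{neg}
\int_L|H|\,\sup_i\bigl(r_i^{-1}1_{B_{2r_i}(x_i)}\bigr)\,d\mu\le\varepsilon .
\end{equation}
A countable union of negligible sets is negligible. It suffices to prove that $K$ is negligible. Indeed, we can then pass to a finite subcover and let $\chi$ be the maximum of the functions $\min\{1,(2-|x-x_i|/r_i)_+\}$.

Assume first that $p<\infty$. Let $\nu=|H|^p\mu$, and let $K_\delta$ be the $\delta$-neighborhood of $K$. Since $\mu(K)=0$, we have $\nu(K_\delta)\to0$ as $\delta\to0$. If all $r_i<\delta$, H\"older's inequality bounds the left side of \eqref{neg} by
\begin{equation}\label{holder}
\nu(K_{2\delta})^{1/p}\,S^{1/p'},\qquad S=\sum_ir_i^{-p'}\mu(B_{2r_i}(x_i)).
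\end{equation}
So $E$ is negligible if it has arbitrarily fine covers for which $S$ stays bounded.

\medskip
\textbf{Step 1.} \emph{Points where the mean curvature concentrates.}

Let $E_0$ be the set of $x\in K$ for which there are arbitrarily small $r>0$ with
\begin{equation}\label{bad}
\mu(B_{10r}(x))\le r^{p'}\nu(B_r(x)).
\end{equation}
By Vitali's covering lemma there are disjoint balls $B_{s_i}(x_i)$ satisfying \eqref{bad}, with $s_i<\delta/5$, such that the balls $B_{5s_i}(x_i)$ cover $E_0$. For $r_i=5s_i$ we have $S\le\nu(K_\delta)$. Hence $E_0$ is negligible.

\medskip
\textbf{Step 2.} \emph{The density is bounded at all other points.}

Let $x\in K\setminus E_0$, and put $\eta=1-p'/p$. This number is positive because $p>2$. For all small $t$ the inequality \eqref{bad} fails, and therefore
\[
\int_{B_t(x)}|H|\,d\mu\le\nu(B_t(x))^{1/p}\mu(B_t(x))^{1/p'}\le t^{\eta-1}\mu(B_{10t}(x)).
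\]
Choose $\rho$ so small that this holds for $t\le\rho$ and that $10^n\rho^\eta/\eta\le1/2$. For $0<s_0\le s\le\rho$, \eqref{mono} gives
\[
\Theta(s)\le\Theta(\rho)+\tfrac12\sup_{[s_0,10\rho]}\Theta .
\]
The supremum is finite, and it follows that
\[
\sup_{[s_0,10\rho]}\Theta\le2\sup_{[\rho,10\rho]}\Theta .
\]
Letting $s_0\to0$ shows that $\Theta$ is bounded near $0$.

\medskip
\textbf{Step 3.} \emph{Points of bounded density.}

By Step 2, $K\setminus E_0$ is a countable union of sets $E$ such that $\Hm^{n-p'}(E)<\infty$ and, for some integer $k$,
\[
\mu(B_r(x))\le kr^n\qquad\text{for }x\in E,\ r<1/k .
\]
Each such $E$ has arbitrarily fine covers by balls centered in $E$ with $\sum r_i^{n-p'}\le C(\Hm^{n-p'}(E)+1)$. For these covers, $S\le2^nk\sum r_i^{n-p'}$ is bounded. This finishes the case $p<\infty$.

If $p=\infty$, then $\int_{B_t(x)}|H|\,d\mu\le C\mu(B_t(x))$, and the argument of Step 2 applies at every $x\in K$ with $\eta=1$. The left side of \eqref{neg} is at most $CS$, where now $p'=1$. In Step 3 we can make $S$ arbitrarily small, since $\Hm^{n-1}(K)=0$.
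\end{proof}

\subsection{Volume estimate near a polar set}

Let $G(x)=|x|^{2-n}$ for $n\ge3$, and $G(x)=-\log|x|$ for $n=2$. We say that $N$ is \emph{polar} if every nonempty compact $K\subset N$ carries a finite positive measure $\sigma$ with $G*\sigma=+\infty$ on $K$.

Closed sets of $\sigma$-finite $\Hm^{n-2}$ measure are polar. For $n=2$ they are countable, and a convergent sum of point masses will do. For $n\ge3$, their compact subsets have zero capacity for the kernel $G$ \cite[Theorem 8.7]{Ma}, and Evans' theorem \cite[Theorem 3.1]{La} provides $\sigma$ for every compact set of zero capacity.

Harvey and Lawson \cite[Section 10]{HL14} used these potentials to remove singularities of nonlinear subequations. We use their logarithms, which have enough extra convexity to absorb the mean curvature.

\begin{proposition}\label{polar}
Let $N$ be polar, and let $H\in L^p_{loc}$ for some $2\le p\le\infty$. Then each point of $N$ is the center of a ball $B$ with $\mu(B)<\infty$. Moreover, there are smooth functions $\chi_\varepsilon:B\to[0,1]$, $0<\varepsilon\le1$, such that
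\begin{enumerate}
\item $\chi_\varepsilon=1$ near $N\cap B$;
\item at each point of $B\setminus N$, both $\chi_\varepsilon$ and $D\chi_\varepsilon$ vanish for all small $\varepsilon$;
\item $\sup_\varepsilon\int_B|\nabla\chi_\varepsilon|^2\,d\mu<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the point to be the origin. Near it we have $|H|^2\le\Lambda^2+h$, with $\Lambda\ge1$ and $h$ integrable on $L$. We can take $\Lambda=1$ and $h=|H|^p$ if $p<\infty$, and $h=0$ if $p=\infty$. Choose $R\le\frac1{2\Lambda}$ so that $\overline{B_R}\subset\Omega$ and this inequality holds in $\overline{B_R}$. Note that $G(x-y)\ge0$ for $x,y\in\overline{B_R}$.

\medskip
\textbf{Step 1.} \emph{The test function.}

Put $K_1=N\cap\overline{B_R}$ and $K_2=K_1\setminus B_{R/2}$. Choose measures $\sigma_j$ on $K_j$, of mass at most $1/2$, such that $U_j=G*\sigma_j$ is infinite on $K_j$. If $K_2$ is empty, take $\sigma_2=0$. On $\overline{B_R}\setminus N$ define
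\[
U=1+\varepsilon U_1+U_2,\qquad u=-\log U,\qquad v=u+|x|^2/R^2 .
\]

Let $P$ be an $n$-plane, and let $\perp$ denote the component normal to $P$. For $n\ge3$,
\[
-\tr_PD^2G=n(n-2)\frac{|x^\perp|^2}{|x|^{n+2}}\ge\frac{|D^\perp G|^2}{G},
\]
and for $n=2$ we have $-\tr_PD^2G=2|D^\perp G|^2$. In both cases the Cauchy--Schwarz inequality yields
\[
|D^\perp U|^2\le-U\tr_PD^2U .
\]
For $n=2$ we have used that $U\ge1$ and that $\varepsilon\sigma_1+\sigma_2$ has mass at most $1$. Consequently
\[
\tr_PD^2u=\frac{|DU|^2-|D^\perp U|^2}{U^2}-\frac{\tr_PD^2U}{U}\ge|Du|^2 .
\]
On the other hand,
\[
\langle H,Dv\rangle\ge-|H||Du|-\frac{2|H|}{R}\ge-|Du|^2-\frac1{R^2}-\frac54|H|^2 .
\]
Since $\Lambda^2\le R^{-2}$ and $n\ge2$, we conclude that on $L\cap B_R$
\begin{equation}\label{sub}
\dv_LDv+\langle H,Dv\rangle\ge\frac{2n-1}{R^2}-\frac54|H|^2\ge\frac1{R^2}-2h .
\end{equation}

\medskip
\textbf{Step 2.} \emph{An estimate independent of $\varepsilon$.}

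Let $B=B_{R/4}$ and $m=1+\log(1+\sup_BU_2)$, which is finite. Choose a smooth function $\gamma$ with $0\le\gamma'\le2$ that equals $0$ on $(-\infty,-m-1]$ and $1$ on $[-m,\infty)$. Choose also $\psi\in C_0^\infty(B_R)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{R/2}$.

The function $U$ is lower semicontinuous and infinite on $K_1$. So $X=\psi\gamma(v)Dv$ is smooth with compact support in $\Omega\setminus N$. The first variation formula for $X$ and \eqref{sub} give
\begin{equation}\label{est}
\int_L\psi\Bigl(\frac{\gamma(v)}{R^2}+\gamma'(v)|\nabla v|^2\Bigr)d\mu
\le2\int_{B_R}h\,d\mu+\int_L\gamma(v)|D\psi||Dv|\,d\mu .
\end{equation}
The last integrand vanishes outside the compact set
\[
\spt D\psi\cap\{1+U_2\le e^{m+2}\}.
\]
This set does not depend on $\varepsilon$. It is disjoint from $N$, because $N\cap\spt D\psi\subset K_2$. Hence it has finite $\mu$-measure, and $|Dv|$ is bounded on it uniformly in $\varepsilon$. So the right side of \eqref{est} is bounded independently of $\varepsilon$.

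\medskip
\textbf{Step 3.} \emph{Conclusion.}

Set $\chi_\varepsilon=1-\gamma(v)$, extended by $1$ on $N\cap B$. Then (1) holds. At a point of $B\setminus N$ we have $v>-m$ for small $\varepsilon$, which gives (2). Fatou's lemma and \eqref{est} now show that $\mu(B)<\infty$. Finally, $|\nabla\chi_\varepsilon|^2\le2\gamma'(v)|\nabla v|^2$, so (3) also follows from \eqref{est}.
\end{proof}

\section{Extension of Hamiltonian stationary Lagrangians}

\subsection{Removable sets}

Let $f\in C_0^\infty(\Omega)$, and let $\chi$ be a Lipschitz function with values in $[0,1]$ that equals $1$ near $N\cap\spt f$. Then $(1-\chi)f$ is a compactly supported Lipschitz function on $M$. Testing \eqref{hs} with it and using \eqref{ham}, we find
\begin{equation}\label{error}
\Bigl|\int_L\langle JDf,H\rangle\,d\mu\Bigr|
\le C(f)\int_{\spt f}|H|\bigl(\chi+|\nabla\chi|\bigr)\,d\mu ,
\end{equation}
provided that $H\in L^1_{loc}$.

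\begin{proof}[Proof of Theorem \ref{main}, removability]
Assume (i). By Proposition \ref{polar}, $L$ has locally finite volume, and hence $H\in L^2_{loc}$. Using a partition of unity, we need only consider $X$ and $f$ supported in one of the balls $B$ of that proposition. For any $w\in L^2(B,\mu)$, properties (2) and (3) and dominated convergence give
\begin{equation}\label{vanish}
\int_B|w|\bigl(\chi_\varepsilon+|\nabla\chi_\varepsilon|\bigr)d\mu
\le C\Bigl(\int_{B\cap\{\chi_\varepsilon+|D\chi_\varepsilon|\ne0\}}|w|^2\,d\mu\Bigr)^{1/2}\longrightarrow0 .
\end{equation}
Apply the first variation formula to $(1-\chi_\varepsilon)X$ and use \eqref{vanish} with $w=1+|H|$. In the limit we obtain \eqref{fv}. Similarly, \eqref{error} and \eqref{vanish} give \eqref{weak}.

Case (ii) with $p=2$ is contained in (i). So assume (ii) with $p>2$, or (iii). Then $\Hm^{n-1}(N)=0$ and $H\in L^1_{loc}$, and Theorem \ref{first} gives \eqref{fv}. We can now apply Proposition \ref{cut} to $K=N\cap\spt f$. For the resulting functions $\chi$, the right side of \eqref{error} is at most
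\[
C(f)\Bigl(\int_{K_\varepsilon}|H|\,d\mu+\varepsilon\Bigr).
\]
This tends to $0$ with $\varepsilon$, since $\mu(K)=0$. Thus \eqref{weak} holds.
\end{proof}

\subsection{Non-removable sets}

The first example in the introduction shows that (iii) is optimal. The next proposition does the same for (ii) and completes the proof of Theorem \ref{main}.

\begin{proposition}\label{sharp}
Let $2\le p<\infty$ and $n-p'<d<n-1$. There are an open set $\Omega\subset\C^n$, a closed set $N\subset\Omega$ of locally finite $\Hm^d$ measure, and a properly embedded Hamiltonian stationary Lagrangian submanifold $L$ of $\Omega\setminus N$ with locally finite volume and $H\in L^p_{loc}$, such that \eqref{weak} fails.
\end{proposition}

\begin{proof}
Increasing $p$ slightly, we may assume that $p>2$. It is enough to treat $n=2$. Indeed, the product with $\R^{n-2}\subset\C^{n-2}$ leaves $\theta$ unchanged and adds $n-2$ to the dimension of $N$. So let $2-p'<d<1$, and let $B$ be the unit disc in $\R^2$.

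\medskip
\textbf{Step 1.} \emph{The source.}

Let $E\subset B$ be a self-similar Cantor set with $0<\Hm^d(E)<\infty$. Its natural probability measure $\sigma$ satisfies $\sigma(B_r(x))\le Cr^d$ for all $x$ and $r$. By Fubini's theorem,
\[
\int_{\R^2}\bigl(r^{-1}\sigma(B_r(x))\bigr)^p\,dx\le Cr^{-p+d(p-1)+2}.
\]
The exponent is positive exactly when $d>2-p'$. Summing the $L^p$ norms over dyadic $r\le2$, we get $|x|^{-1}*\sigma\in L^p(B)$. So the logarithmic potential of $\sigma$ has gradient in $L^p(B)$, and therefore $\sigma\in W^{-1,p}(B)$.

\medskip
\textbf{Step 2.} \emph{Solving the equation with this source.}

The graph of $Du$ over $B$ has metric $g=I+(D^2u)^2$ and phase $\theta=\tr\arctan D^2u$. On the space
\[
\mathcal X=\{u\in W^{3,p}(B):u=\Delta u=0\text{ on }\partial B\}
\]
define
\[
\Phi(u)=\partial_i\bigl(\sqrt{\det g}\,g^{ij}\partial_j\theta\bigr)\in W^{-1,p}(B).
\]
Since $p>2$, the space $W^{1,p}(B)$ is a Banach algebra of H\"older continuous functions. Both $\theta$ and $\sqrt{\det g}\,g^{ij}$ are analytic functions of $D^2u$, so $\Phi$ is smooth near $0$. We have $\Phi(0)=0$, and the differential of $\Phi$ at $0$ is the square of the Euclidean Laplacian. This is the composition of the isomorphisms
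\[
\Delta:\mathcal X\to W^{1,p}_0(B),\qquad \Delta:W^{1,p}_0(B)\to W^{-1,p}(B).
\]
By the inverse function theorem, for small $\varepsilon>0$ there is $u\in\mathcal X$ with $\Phi(u)=\varepsilon\sigma$.

\medskip
\textbf{Step 3.} \emph{Properties of the graph.}

We have $u\in C^{2,\alpha}$ with $\alpha=1-2/p$. On $B\setminus E$, the phase solves a homogeneous elliptic equation in divergence form with $C^\alpha$ coefficients, so $\theta\in C^{1,\alpha}$ there. The elliptic equation $\tr\arctan D^2u=\theta$ then gives $u\in C^{3,\alpha}$ there. Repeating these two steps shows that $u$ is smooth on $B\setminus E$.

Let $\Omega=B\times\R^2$, and let $N$ and $L$ be the graphs of $Du$ over $E$ and over $B\setminus E$. Since $Du$ is Lipschitz, $\Hm^d(N)<\infty$ and $L$ has finite volume. Moreover, $L$ satisfies \eqref{hs}, and $|H|=|\nabla\theta|\in L^p$.

Choose $f_0\in C_0^\infty(B)$ equal to $1$ on $E$, and $f\in C_0^\infty(\Omega)$ with $f(x,Du(x))=f_0(x)$. By \eqref{ham},
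\[
\int_L\langle JDf,H\rangle\,d\mu
=\int_B\sqrt{\det g}\,g^{ij}\,\partial_if_0\,\partial_j\theta\,dx
=-\varepsilon\int f_0\,d\sigma=-\varepsilon\ne0 .\qedhere
\]
\end{proof}

\end{document}
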